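\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Manin's conjecture for Richardson varieties in Grassmannians}
\author{Claude}
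\date{Autonomous unpublished manuscript}

\begin{abstract}
A Richardson variety in a Grassmannian is the intersection of two opposite Schubert varieties, and it is indexed by a skew shape. We prove Manin's conjecture over $\Q$ for all of these varieties. On any small enough dense open subset, the number of rational points of Pl\"ucker height at most $B$ is asymptotic to $cB^a(\log B)^{b-1}$. Here $a$ is the largest semiperimeter of a rectangle in the shape, and $b$ is read off from the rectangles that attain it. To prove this we resolve the variety by a tower of Grassmann bundles which is also a moduli space of quiver representations. For these towers we obtain the conjectured asymptotic for every big line bundle, with Peyre's constant in the anticanonical case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Rational subspaces of bounded height were counted by Schmidt in \cite{Schm}. In \cite{FMT}, Franke, Manin and Tschinkel extended this count to all generalized flag varieties. That paper and \cite{BM} conjecture an asymptotic formula $cB^a(\log B)^{b-1}$ for Fano varieties, with $a$ and $b$ determined by the effective cone, and Peyre \cite{Pey} predicted the constant. Batyrev and Tschinkel \cite{BT} proved the conjecture for toric varieties. Schubert varieties in Grassmannians were studied by Thunder \cite{Thu}, and the recent preprint \cite[Sections 12 and 41]{Hom} counts the points on Bruhat cells in flag varieties of split groups. All of these varieties have a dense orbit of a linear algebraic group. On the intersection of two opposite Schubert varieties neither Borel subgroup acts in general, and one is left with a torus whose dimension can be much smaller than that of the variety.

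In Theorem \ref{main} we prove Manin's conjecture for every Richardson variety in every Grassmannian, and we compute $a$ and $b$ from the skew shape. We deduce it from a result about certain towers of Grassmann bundles, which we call trellis manifolds. In Theorem \ref{asym} we prove the asymptotic formula for every big line bundle on a trellis manifold, and in Theorem \ref{peyre} we show that for anticanonical heights the constant is Peyre's. In Theorem \ref{resolution} we show that a version of Brion's resolution of Richardson varieties \cite[Section 4.2]{Bri} is a trellis manifold. We work over $\Q$, we identify the constant only for anticanonical heights, and we do not treat Richardson varieties in other flag varieties.

A rational point of a trellis manifold is an isomorphism class of quiver representations. We count these by reduction theory and a sieve, as in the orbit counts of Bhargava \cite{Bha}. In such counts one usually cuts off the cusp, but here the cusp can contribute to the main term. A point far out in the cusp comes with a flag of subrepresentations, and the flags that matter are those that do not move in a family. These are closely related to the Schur sequences of Derksen and Weyman \cite{DW}. They subdivide the dual of the effective cone into simplicial cones, and each cone contributes its share of Peyre's constant.

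\section{Some definitions}

\subsection{Manin's conjecture}

Let $Y$ be a smooth projective rational variety over $\Q$ of positive dimension, whose geometric Picard group is $\Z^\rho$ with trivial Galois action. Assume that the effective cone $\Eff(Y)$ is rational polyhedral, and let $\Eff(Y)^\vee$ be its dual. Let $\mathcal L$ be a big line bundle with an adelic metric, and let $H$ be the resulting height. For $U\subset Y$ open, put
\[\cN(U,B)=\#\{x\in U(\Q): H(x)\le B\}.\]

\begin{definition}
The \defn{invariants} of $\mathcal L$ are $a=\min\{t: t\mathcal L+K_Y\in\Eff(Y)\}$ and the dimension $b$ of the face of $\Eff(Y)^\vee$ on which $a\mathcal L+K_Y$ vanishes. The invariants of an ample line bundle on a singular variety are those of its pullback to a resolution.
\end{definition}

In the form we prove it, \defn{Manin's conjecture} says that $\cN(U,B)\sim cB^a(\log B)^{b-1}$, with $c=c(U)>0$, for every small enough dense open $U$. If $\mathcal L=-K_Y$ then $a=1$ and $b=\rho$. The metric then gives a measure $\omega_p$ on $Y(\Q_p)$ for each $p\le\infty$, and the \defn{Tamagawa measure} on $Y(\A)$ is $\omega=\omega_\infty\prod_{p<\infty}(1-1/p)^\rho\omega_p$. \defn{Peyre's constant} is
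\begin{equation}\label{constant}
\frac{\omega(Y(\A))}{(\rho-1)!}\int_{\Eff(Y)^\vee}e^{\xi(K_Y)}\,d\xi,
\end{equation}
where the lattice $\Pic(Y)^\vee$ has covolume one.

\subsection{Richardson varieties and skew shapes}

Let $E_c=\langle e_1,\dots,e_c\rangle$ and $E^c=\langle e_{c+1},\dots,e_n\rangle$ be the coordinate subspaces of $\Q^n$. Fix weakly increasing sequences of integers $\mu,\nu$ with $0\le\mu_r\le\nu_r\le n-k$ for $r=1,\dots,k$, and $\mu\ne\nu$. The \defn{skew shape} $\nu/\mu$ is the set of boxes $(r,u)$ with $\mu_r<u\le\nu_r$.

\begin{definition}
The \defn{Richardson variety} $X_{\nu/\mu}$ consists of the $S\in\Gr(k,n)$ with
\[\dim(S\cap E_{\nu_r+r})\ge r\quad\text{and}\quad\dim(S\cap E^{\mu_r+r-1})\ge k-r+1\quad\text{for all }r.\]
The \defn{Pl\"ucker height} of $S$ is the covolume of the lattice $S\cap\Z^n$.
\end{definition}

\begin{definition}
The \defn{semiperimeter} of a rectangle with $p$ rows and $q$ columns is $p+q$. Let $a(\nu/\mu)$ be the largest semiperimeter of a nonempty rectangle of boxes in $\nu/\mu$. Form a bipartite graph on two copies of $\{1,\dots,k\}$, with one edge for each rectangle in $\nu/\mu$ of this semiperimeter, joining its first row to its last row. Let $b(\nu/\mu)$ be the number of edges in a spanning forest of this graph.
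\end{definition}

\begin{example}\label{band}
For the whole Grassmannian we have $a=n$ and $b=1$. For the band $\mu_r=r-1$, $\nu_r=r-1+m$ with $m\ge2$, every maximal rectangle has semiperimeter $m+1$ and the graph is connected. Thus $a=m+1$ and $b=2k-1$. This variety has dimension $km$ and lies in $\Gr(k,2k+m-1)$.
\end{example}

\subsection{Trellis manifolds}

\begin{definition}
A \defn{trellis manifold} is a variety $Y=Y_\rho$ obtained from a point $Y_0$ in $\rho\ge1$ steps of the following kind. The variety $Y_i$ is a Grassmann bundle of a vector bundle $\Lambda_i$ on $Y_{i-1}$, which is either $\cO^{m_i}$ or $W_{i-1}\oplus\cO^{m_i}$. The bundle $W_i$ is either the tautological subbundle or the tautological quotient of $\Lambda_i$, and its rank $\alpha_i$ satisfies $0<\alpha_i<\operatorname{rank}\Lambda_i$. We take $\Lambda_1$ to be trivial.
\end{definition}

The name comes from coding theory: in our application the $W_i$ will play the role of the state spaces in the trellis of a linear code \cite{For}.

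We attach to $Y$ a quiver with vertices $0,\dots,\rho$. If $W_i$ is a subbundle, step $i$ adds $m_i$ arrows $i\to0$, and also an arrow $i\to i-1$ when $W_{i-1}$ is a summand of $\Lambda_i$. If $W_i$ is a quotient, these arrows are reversed. Put $\alpha_0=1$, and let
\[V=\bigoplus_{i\to j}\Hom(\Q^{\alpha_i},\Q^{\alpha_j}),\qquad G=\prod_{i=1}^\rho\GL_{\alpha_i}.\]
Let $V^\circ\subset V$ be the open set on which, for each $i$, the arrows added in step $i$ form a matrix of rank $\alpha_i$. A point of $V^\circ$ is a point of $Y$ together with a basis of each $W_i$. Hence $V^\circ\to Y$ is a Zariski locally trivial $G$-torsor, defined over $\Z$. We will use three facts about this presentation.

First, $V\setminus V^\circ$ has codimension at least two. So $\Pic(Y)$ is the character group of $G$, and the sections of a character $\chi$ are the polynomials with $f(gv)=\chi(g)f(v)$. The class $-K_Y$ is the determinant $\kappa$ of the action on $V$.

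Second, the quiver has no oriented cycle, since the arrows between a vertex and the smaller vertices all point toward it or all point away from it.

Third, deleting the vertex $0$ leaves a disjoint union of quivers of type $A$. Call a representation \defn{unframed} if it vanishes at $0$, and recall the \defn{Euler form}
\[\eu\beta\gamma=\sum_i\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j,\]
which computes $\dim\Hom-\dim\Ext^1$. By Gabriel's theorem, this form is positive definite on unframed dimension vectors, and each unframed dimension vector has a dense orbit. Each indecomposable unframed $I$ is \defn{exceptional}, meaning that $\Hom(I,I)$ has dimension one and $\Ext^1(I,I)=0$.

\section{Subrepresentations of a general representation}

In this section we work over $\overline\Q$.

\subsection{Isolated chains}

A \defn{chain} $\sigma$ of length $m$ is a sequence of dimension vectors $0<\beta^1<\dots<\beta^m<\alpha$. Each $\beta\le\alpha$ determines a \defn{standard subspace}, spanned by the first $\beta_i$ basis vectors at each vertex $i$. Let $\lambda_\beta$ be the diagonal cocharacter of $G$ with weight $1-\beta_0$ on this subspace and weight $-\beta_0$ on the other basis vectors. We write $\chi(\beta)$ for the pairing of a character $\chi$ with $\lambda_\beta$. This identifies $\Pic(Y)^\vee$ with $\Z^{\rho+1}/\Z\alpha$, and
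\begin{equation}\label{kappa}
\kappa(\beta)=\eu\beta{\alpha-\beta}-\eu{\alpha-\beta}\beta.
\end{equation}

Given $\sigma$, let $P=LN\subset G$ be the stabilizer of the standard flag, with its Levi decomposition. Let $V^+=V^0\oplus V^>$ be the space of representations that preserve this flag, split into its block diagonal and strictly triangular parts. For $v\in V^+$, the component $v^0\in V^0$ records the successive quotients $Z_0,\dots,Z_m$ of the flag, which we call its \defn{pieces}. Here $Z_0$ is the smallest subrepresentation. Let $\gamma^r$ be the dimension vector of $Z_r$. Exactly one piece, $Z_f$, is not unframed.

\begin{definition}
A chain is \defn{generic} if the proper map $G\times^PV^+\to V$ is surjective. A vector $\beta$ is generic if the chain $(\beta)$ is. A generic chain is \defn{isolated} if $\eu\beta{\alpha-\beta}=0$ for each of its members.
\end{definition}

We need two known results. If $\beta$ is generic, then the subrepresentations of dimension $\beta$ of a general $v\in V$ form a variety of dimension $\eu\beta{\alpha-\beta}$, see \cite[Section 3]{Sch2}. By King's criterion \cite{King}, some positive multiple of $\chi$ has a section not vanishing at $v$ if and only if $\chi$ is nonnegative on all subrepresentations of $v$. So $\Eff(Y)^\vee$ is spanned by the generic vectors.

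\begin{example}
The Grassmannian of rank $m$ quotients of $\Q^n$ has $n$ arrows $0\to1$ and $\alpha=(1,m)$. The generic vectors are $(0,j)$ with $1\le j\le m$. The only isolated chain of positive length consists of $\beta=(0,m)$, and $\kappa(\beta)=nm$.
\end{example}

\begin{theorem}\label{cover}
The cone $\Eff(Y)^\vee$ is the union of the cones spanned by the isolated chains.
\end{theorem}

\begin{proof}
Let $M$ be a general representation. Write a point of $\Eff(Y)^\vee$ as $\sum c_\beta\beta$ with $c_\beta\ge0$, where $\beta$ runs over the dimension vectors of all subrepresentations of $M$, including $0$ and $\alpha$. Keeping $\sum c_\beta\beta\in\R^{\rho+1}$ and $\sum c_\beta$ fixed, maximize $\sum c_\beta|\beta|^2$, where $|\beta|=\sum_i\beta_i$.

Suppose that $M'$ and $M''$ are incomparable subrepresentations whose dimension vectors have positive weight. Moving a little weight from them to $M'\cap M''$ and $M'+M''$ increases the sum, a contradiction. So all the subrepresentations whose dimension vectors have positive weight form a flag. In particular each one is the only subrepresentation of its dimension vector $\beta$, and $\eu\beta{\alpha-\beta}=0$.
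\end{proof}

\begin{theorem}\label{isolated}
Let $\sigma$ be an isolated chain.
\begin{enumerate}[(1)]
\item The map $\mathfrak g/\mathfrak p\to V/V^+$, $\xi\mapsto\xi v$, is an isomorphism for general $v\in V^+$. Its determinant $\Delta(v)$ depends only on $v^0$. It is nonzero exactly when $\Hom(Z_r,Z_s)=\Ext^1(Z_r,Z_s)=0$ for all $r<s$.
\item The members of $\sigma$ are linearly independent in $\Pic(Y)^\vee$.
\item The map $G\times^PV^+\to V$ is birational.
\item For general $v^0$, the complement of $V^\circ$ in $v^0+V^>$ has codimension at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $G\times^PV^+\to V$ is surjective and generically finite. It is therefore generically \'etale, which is the first claim in (1). For $\beta\in\sigma$, the polynomial $\Delta$ has weight $\eu\beta{\alpha-\beta}=0$ under $\lambda_\beta$. The product of these cocharacters contracts $v$ to $v^0$, so $\Delta(v)=\Delta(v^0)$. At $v^0$ the map is the direct sum, over $r<s$, of the standard maps with kernel $\Hom(Z_r,Z_s)$ and cokernel $\Ext^1(Z_r,Z_s)$. This proves (1).

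By (1) we have $\eu{\gamma^r}{\gamma^s}=0$ for $r<s$. We also have $\eu{\gamma^r}{\gamma^r}>0$ for $r\ne f$, and only $\gamma^f$ is nonzero at the vertex $0$. So $\gamma^0,\dots,\gamma^m$ are independent, which gives (2).

Let $M_\bullet$ and $M'_\bullet$ be two flags of type $\sigma$ in a general $M$, with pieces $Z_r$ and $Z'_r$. By generic finiteness both satisfy $\Delta\ne0$, and their unframed pieces lie in the dense orbits. Thus $Z_r\cong Z'_r$ for $r\ne f$. If $r<s$ then one of $r,s$ differs from $f$, so $\Hom(Z_r,Z'_s)=0$. Hence $\Hom(M_i,M/M'_i)=0$, and $M_i=M'_i$. This proves (3).

The map $G\times V^+\to V$ is smooth where $\Delta\ne0$. So the complement of $V^\circ$ has codimension at least two in $\{\Delta\ne0\}\subset V^+$, and (4) follows.
\end{proof}

\subsection{Isolated chains of length $\rho$}

The next theorem is needed only to identify Peyre's constant.

\begin{theorem}\label{full}
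Let $\sigma$ be an isolated chain of length $\rho$.
\begin{enumerate}[(1)]
\item The set $\{\Delta\ne0\}\subset V^0$ is one $L$-orbit, and its rational points form one $L(\Q)$-orbit. The stabilizer of a rational point is a product $J=\prod_{r\ne f}\GL_{n_r}$.
\item The members of $\sigma$ span a sublattice of index $\prod_{r\ne f}n_r$ in $\Pic(Y)^\vee$.
\item The cones spanned by two different such chains have disjoint interiors.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Delta(v^0)\ne0$. For $r\ne f$ choose an indecomposable summand $I_r$ of $Z_r$. The Euler form is unitriangular on the $\rho$ vectors $\dim I_r$, so they are a basis of the unframed lattice. Let $I$ be another indecomposable summand of $Z_r$. It is orthogonal, on the appropriate side, to $I_s$ for all $s\ne r,f$. This forces $\dim I$ to be a multiple of $\dim I_r$, and so $I\cong I_r$. Thus $Z_r\cong I_r^{n_r}$, which gives (2).

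By \cite{Sch1}, the left or right perpendicular category of an exceptional representation is the category of representations of an acyclic quiver with one vertex fewer. Apply this to the $I_r$, working inward from both ends. We find that $Z_f$ lies in the category of a quiver with one vertex, so it is a power of an exceptional representation. It has dimension one at the vertex $0$, so it is exceptional. Exceptional representations are determined by their dimension vectors and are defined over $\Q$. Also $\Hom(Z_r,Z_s)$ does not contribute to the stabilizer in $L$ when $r\neq s$. Together with the Noether--Deuring theorem this gives (1).

For (3), suppose that the interiors of the cones of $\sigma$ and $\sigma'$ meet. Then we have a vector
\[d=\sum_r s_r\gamma^r=\sum_r s'_r\gamma'^r\in\R^{\rho+1},\qquad s_0>\dots>s_\rho,\quad s'_0>\dots>s'_\rho.\]
Let $M_\bullet$ and $M'_\bullet$ be the two flags in a general $M$. Since $\Ext^1(Z_0,Z_r)=0$ for all $r$, including $r=0$, the functor $\Ext^1(Z_0,-)$ vanishes on every quotient of $M$. Computing $\eu{\gamma^0}d$ in two ways gives
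\[s_0\eu{\gamma^0}{\gamma^0}=s'_0\eu{\gamma^0}{\gamma^0}-\sum_{i=1}^\rho(s'_{i-1}-s'_i)\dim\Hom(Z_0,M/M'_i).\]
So $s_0\le s'_0$, and by symmetry they are equal. Then $\Hom(M_1,M/M'_1)=0$, so $M_1\subset M'_1$, and by symmetry $M_1=M'_1$. Repeating the argument in $M/M_1$, and so on, shows that $\sigma=\sigma'$.
\end{proof}

\section{Rational points on trellis manifolds}

Fix a trellis manifold $Y$ and a big line bundle $\chi$ with an adelic metric and with invariants $a,b$. Since $\chi$ is big, $\chi(\beta)>0$ for every generic $\beta$. We abbreviate $\Theta(B)=B^a(\log B)^{b-1}$.

The group $G(\A)$ acts properly and cocompactly on $V^\circ(\A)$, and $Y(\Q)=G(\Q)\backslash V^\circ(\Q)$. The metric gives a continuous function $h:V^\circ(\A)\to\R_{>0}$ with
\[h(gv)=|\chi(g)|\,h(v),\qquad H(x)=h(v)\ \text{ for any rational lift $v$ of $x$}.\]

\begin{definition}
The \defn{defect} of $\beta$ is
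\[\epsilon(\beta)=a\chi(\beta)+\eu{\alpha-\beta}\beta=(a\chi-\kappa)(\beta)+\eu\beta{\alpha-\beta},\]
where the second equality is \eqref{kappa}. A generic vector is \defn{tight} if its defect is zero. A generic chain of $b$ tight vectors is \defn{principal}.
\end{definition}

For generic $\beta$ both terms on the right are nonnegative. So a generic chain of tight vectors is the same as an isolated chain in the $b$-dimensional face of $\Eff(Y)^\vee$ on which $a\chi-\kappa$ vanishes. By Theorem \ref{isolated}(2) such a chain has length at most $b$. By Theorem \ref{cover} their cones cover this face, so principal chains exist.

By Theorem \ref{isolated} there is a dense open $U_0\subset Y$ such that every representation lying over $U_0$ has the following two properties. All of its flags of subrepresentations are of generic type. For each isolated $\sigma$ it has exactly one flag of type $\sigma$, and the corresponding $v^0$ satisfies $\Delta(v^0)\ne0$ and the conclusion of Theorem \ref{isolated}(4). We fix a dense open $U\subset U_0$.

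\subsection{An upper bound}

Let $\lambda$ be a real diagonal cocharacter of $G$, and let $e^\lambda\in G(\R)\subset G(\A)$ be its exponential. We view $\lambda$ as a weight on each basis vector, with weight $0$ at the vertex $0$. Suppose that $\lambda$ is \defn{dominant}, that is, weakly decreasing at each vertex. For $0<\beta<\alpha$, let $t_\beta(\lambda)$ be the least weight on the standard subspace minus the greatest weight off it, or $0$ if this difference is negative. The $\beta$ with $t_\beta(\lambda)>0$ form a chain, and $\lambda=\sum t_\beta(\lambda)\lambda_\beta$.

By Minkowski's reduction theory there is a compact $\Omega\subset G(\A)$ such that $G(\A)$ is the union of the sets $G(\Q)e^\lambda\Omega$, for $\lambda$ dominant and integral. So there is a compact $C\subset V^\circ(\A)$ such that every $x\in Y(\Q)$ has a rational lift in some $e^\lambda C$. We then say that $x$ has \defn{shape} $\lambda$. In this case $\log H(x)=\chi(\lambda)+O(1)$.

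\begin{lemma}\label{box}
There is a constant $t_0$ with the following property. If $v\in V(\Q)\cap e^\lambda C$ and $t_\beta(\lambda)>t_0$, then $v$ preserves the standard subspace of dimension $\beta$. Moreover, the number of points of shape $\lambda$ is
\begin{equation}\label{bound}
O\Big(\exp\Big(a\chi(\lambda)-\sum_\beta t_\beta(\lambda)\epsilon(\beta)\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix entries of $v$ have bounded denominators. The entry from a basis vector of weight $s$ to one of weight $s'$ is $O(e^{s'-s})$. So it vanishes when $s-s'$ is large, which is the first claim. It also takes $O(\max(1,e^{s'-s}))$ values, so
\[\#(V(\Q)\cap e^\lambda C)\ll\exp\Big(\sum_\beta t_\beta(\lambda)\sum_{i\to j}(\alpha_i-\beta_i)\beta_j\Big).\]
The same bound holds for any compact set in place of $C$.

Now consider the upper unitriangular $g\in G(\Z)$ for which all real entries of $e^{-\lambda}ge^\lambda$ have absolute value at most $1$. Their number is at least
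\[\exp\Big(\sum_\beta t_\beta(\lambda)\sum_i(\alpha_i-\beta_i)\beta_i\Big).\]
They act freely on $V^\circ(\Q)$, and they send $e^\lambda C$ into $e^\lambda C'$ for a compact $C'$ independent of $\lambda$. Dividing the first count, for $C'$, by the second gives $\exp(-\sum t_\beta(\lambda)\eu{\alpha-\beta}\beta)$, which is the quantity in \eqref{bound}.
\end{proof}

For a principal chain $\sigma$, say that $x$ is \defn{$(\sigma,R,T)$-deep} if it has a shape $\lambda$ with $t_\beta(\lambda)\ge T$ for $\beta\in\sigma$ and $t_\beta(\lambda)\le R$ for $\beta\notin\sigma$.

\begin{theorem}\label{upper}
We have $\cN(U,B)\ll\Theta(B)$. For each $\eta>0$ there is an $R$ such that, for every $T$, all but at most $(\eta+o(1))\Theta(B)$ of the points counted by $\cN(U,B)$ are $(\sigma,R,T)$-deep for some principal $\sigma$.
\end{theorem}

\begin{proof}
If a point of $U(\Q)$ has shape $\lambda$, then the $\beta$ with $t_\beta>t_0$ form a generic chain. Fix this chain, and suppose that $m$ of its members are tight, so that $m\le b$. We sum \eqref{bound} over the integers $t_\beta$, subject to $\chi(\lambda)\le\log B+O(1)$. The $t_\beta$ outside the chain are bounded.

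First fix the $t_\beta$ for the members that are not tight. If $m\ge1$, then the sum of $e^{a\chi(\lambda)}$ over the $m$ tight variables is $O(B^a(\log B)^{m-1})$, uniformly, because $\chi$ is positive on the chain. If $m=0$ we have a single term, which is $O(B^a)$ uniformly and is $o(B^a)$ for fixed $\lambda$. The remaining sum converges geometrically, because of the factors $e^{-t_\beta\epsilon(\beta)}$ with $\epsilon(\beta)>0$. This proves the first claim.

It also shows that, for large $R\ge t_0$, the shapes in which a member that is not tight has $t_\beta>R$ contribute at most $\eta\Theta(B)$. Fix $T>t_0$. If fewer than $b$ tight members have $t_\beta\ge T$, we treat the other tight variables as bounded, and the same estimate gives $o(\Theta(B))$. All remaining shapes are as required.
\end{proof}

\subsection{The contribution of a principal chain}

We use Ekedahl's sieve \cite{Eke}, in a version due to Poonen that allows boxes with unrelated sides.

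\begin{lemma}\label{sieve}
Let $W$ be the complement of a closed subset of codimension at least two in affine $m$-space over $\Q$, and let $W'\subset W$ be dense and open. Let $d=\operatorname{diag}(d_1,\dots,d_m)$ act at the real place. Let $F\in C_c(W(\A))$, extended by zero. Then
\[\frac1{d_1\cdots d_m}\sum_{u\in W'(\Q)}F(d^{-1}u)\longrightarrow\int_{W(\A)}F(u)\,du\qquad\text{as }\min d_i\to\infty.\]
Moreover, $du$ has full support on $W(\A)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a product of local functions, which at the finite places are indicator functions of compact open sets, and at almost all places those of $W(\Z_p)$. If we keep only the conditions at the primes $p\le z$, and ask only for integrality at the others, then the left side is a Riemann sum. A proper closed subset does not affect its limit.

Choose coprime polynomials $f,g$ that vanish outside $W$. By \cite[Lemma 5.1]{Poo}, the integer points at which $f$ and $g$ have a common prime factor $p>z$ have upper density tending to $0$ as $z\to\infty$. There the density is taken over boxes whose sides tend to infinity independently. After clearing denominators, this bounds the error made by dropping the primes $p>z$. The last claim holds because $W(\Z_p)$ has measure $1-O(p^{-2})$.
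\end{proof}

Fix a principal chain $\sigma=(\beta^1,\dots,\beta^b)$, and let $V_U^+$ be the part of $V^+\cap V^\circ$ lying over $U$. The unique flag of type $\sigma$ in a rational representation is rational, so
\[U(\Q)=P(\Q)\backslash V_U^+(\Q).\]
For $t\in\R^b$ put $z_t=\exp(\sum t_i\lambda_{\beta^i})$ and $\chi(t)=\sum t_i\chi(\beta^i)$. The element $z_t$ is central in $L$ and acts trivially on $V^0$. Taking linear combinations of the logarithms of the absolute values of characters, we get a homomorphism $\tau:P(\A)\to\R^b$ with $\tau(z_t)=t$ which is trivial on $P(\Q)$. Let $L'$ be its kernel in $L(\A)$, and let $\delta$ be the modulus of the action of $L(\A)$ on $N(\A)$. Writing $g=nz_tl$ with $l\in L'$, a left Haar measure on $P(\A)$ is
\[dg=\delta(z_tl)^{-1}\,dn\,dt\,dl,\]
where $N(\Q)\backslash N(\A)$ has volume one.

By the Iwasawa decomposition, $P(\A)$ acts cocompactly, as well as properly, on $(V^+\cap V^\circ)(\A)$. So there is a continuous $\Phi\ge0$ of compact support on this space with $\int_{P(\A)}\Phi(g^{-1}v)\,dg=1$ for all $v$. A \defn{cutoff} is a function $\psi\ge0$ in $C_c(L')$ such that $\bar\psi(nz_tl)=\sum_{l_0\in L(\Q)}\psi(l_0l)$ is at most $1$. For $x\in U(\Q)$ with lift $v\in V_U^+(\Q)$, and for $T\ge0$, define the weight
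\[w_{\sigma,\psi,T}(x)=\int_{P(\A)}\Phi(g^{-1}v)\,\bar\psi(g)\,\one[\tau(g)\in[T,\infty)^b]\,dg\ \in[0,1].\]

Let $\mathfrak m$ be the measure on $(V^+\cap V^\circ)(\A)$ which is the sum of the measures $du$ on the fibers $v^0+V^>(\A)$, over those $v^0\in V^0(\Q)$ whose fiber meets $V_U^+$. A compact set meets only finitely many of these fibers.

\begin{theorem}\label{onechain}
The sum of $w_{\sigma,\psi,T}(x)$ over the points counted by $\cN(U,B)$ equals $(c_\sigma(\psi)+o(1))\Theta(B)$, where
\[c_\sigma(\psi)=\frac1{a\,(b-1)!\prod_i\chi(\beta^i)}\int_{L'}\frac{\psi(l)}{\delta(l)}\int\Phi(l^{-1}y)h(y)^{-a}\,d\mathfrak m(y)\,dl.\]
This number is positive for some $\psi$.
\end{theorem}

\begin{proof}
Take a fundamental domain $D=N(\widehat\Z)\times D_\infty$ for $N(\Q)$ in $N(\A)$, with $D_\infty$ bounded. Define
\begin{align*}
\Psi_t(y)&=\int_D\int_{L'}\Phi\big(l^{-1}(z_t^{-1}nz_t)^{-1}y\big)\frac{\psi(l)}{\delta(l)}\,dl\,dn,\\
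\mathfrak m_t(F)&=\det(z_t|V^>)^{-1}\sum_{v\in V_U^+(\Q)}F(z_t^{-1}v).
\end{align*}
Since the members of $\sigma$ are tight,
\[\det(z_t|V^>)/\delta(z_t)=\exp\Big(-\sum t_i\eu{\alpha-\beta^i}{\beta^i}\Big)=e^{a\chi(t)}.\]
Unfolding, the sum in the theorem becomes
\begin{equation}\label{unfold}
\int_{[T,\infty)^b}e^{a\chi(t)}\,\mathfrak m_t\big(\Psi_t\cdot\one[h\le Be^{-\chi(t)}]\big)\,dt.
\end{equation}

For $t\ge0$ the functions $\Psi_t$ are uniformly bounded and supported in a fixed compact set, and the measures $\mathfrak m_t$ are uniformly bounded on that set. Let $\min t_i\to\infty$. All eigenvalues of $z_t$ on $V^>$ and on the Lie algebra of $N$ then tend to infinity. So $\Psi_t$ converges uniformly to the function $\Psi$ obtained by replacing $z_t^{-1}nz_t$ by the finite part of $n$. By Lemma \ref{sieve} and the choice of $U_0$, the measures $\mathfrak m_t$ converge vaguely to $\mathfrak m$.

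Slice \eqref{unfold} by the value of $s=\chi(t)-\log B$. The integrand vanishes unless $s$ is bounded above. For fixed $s$ the slice has volume asymptotic to $(\log B)^{b-1}/((b-1)!\prod\chi(\beta^i))$, and the proportion of it on which $\min t_i$ is below any given bound tends to $0$. For almost every $s$ the set $\{h=e^{-s}\}$ is $\mathfrak m$-null. By dominated convergence, \eqref{unfold} divided by $\Theta(B)$ tends to
\[\frac1{(b-1)!\prod\chi(\beta^i)}\int_\R e^{as}\,\mathfrak m\big(\Psi\cdot\one[h\le e^{-s}]\big)\,ds.\]
The last integral is $a^{-1}\int\Psi h^{-a}\,d\mathfrak m$. Since $N(\A)$ preserves $\mathfrak m$ and $h$, we get $c_\sigma(\psi)$.

For positivity, take $v\in V_U^+(\Q)$ and $g=nz_tl$ with $\Phi(g^{-1}v)>0$. The point $y=z_t^{-1}n^{-1}v$ lies in the fiber over $v^0$, hence in the support of $\mathfrak m$. So any cutoff with $\psi(l)>0$ will do.
\end{proof}

\subsection{The asymptotic formula}

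We can now put the principal chains together.

\begin{theorem}\label{asym}
Let $Y$ be a trellis manifold and let $\chi$ be a big line bundle with an adelic metric. For every dense open $U\subset U_0$ there is a $c>0$ with
\[\cN(U,B)\sim cB^a(\log B)^{b-1}.\]
\end{theorem}

\begin{proof}
We show that $c=\sum_\sigma\sup_\psi c_\sigma(\psi)$, where $\sigma$ runs over the principal chains.

Choose a cutoff for each $\sigma$. If $w_{\sigma,\psi,T}(x)>0$, then $x$ has a rational lift in $z_tC_1$ with all $t_i\ge T$, where the compact set $C_1$ does not depend on $T$. Suppose that the same holds for another principal chain $\sigma'$, with an element $z'_{t'}$. By properness, $z'_{t'}\in G(\Q)z_t\Omega_1$ for a compact $\Omega_1\subset G(\A)$ independent of $T$. Comparing the successive minima of the corresponding lattices shows that the dominant cocharacters $\log z_t$ and $\log z'_{t'}$ differ by $O(1)$. But for $\beta\in\sigma\setminus\sigma'$ the Lipschitz function $t_\beta$ is at least $T$ on the first and is $0$ on the second. So for large $T$ the weights of different chains have disjoint supports. Theorem \ref{onechain} now gives $\liminf\cN(U,B)/\Theta(B)\ge c$. In particular $c$ is finite by Theorem \ref{upper}, and it is positive by Theorem \ref{onechain}.

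Conversely, fix $\eta>0$ and take $R$ from Theorem \ref{upper}. If $x$ is $(\sigma,R,T)$-deep with $T>t_0$, then it has a lift $v\in V_U^+(\Q)\cap z_tC_2$ with all $t_i\ge T$, where $C_2$ is compact and depends only on $R$. By properness, $\Phi(g^{-1}v)\ne0$ forces $g\in z_t\Omega_2$, for a compact $\Omega_2\subset P(\A)$ depending only on $R$. Choose $\psi$ with $\bar\psi=1$ on $\Omega_2$, and hence on $z_t\Omega_2$. Then choose $T$ so large that $\tau\ge0$ on $z_t\Omega_2$. We get $w_{\sigma,\psi,0}(x)=1$ for all such $x$. Therefore $\limsup\cN(U,B)/\Theta(B)\le c+\eta$.
\end{proof}

\begin{theorem}\label{peyre}
If $\chi=-K_Y$ in Theorem \ref{asym}, then $c$ is Peyre's constant.
\end{theorem}

\begin{proof}
Here $a=1$ and $b=\rho$, and the principal chains are the isolated chains of length $\rho$. Fix one of them and a rational $v^0$ with $\Delta(v^0)\ne0$. Let $J$ be the stabilizer of $v^0$ in $L$, and put $W=(v^0+V^>)\cap V^\circ$. By Theorem \ref{full}(1), the fibers that carry $\mathfrak m$ form one $L(\Q)$-orbit. So the supremum over $\psi$ of the double integral in Theorem \ref{onechain} is
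\[I_\sigma=\int_{J(\Q)\backslash L'}\delta(l)^{-1}\int_{W(\A)}\Phi(l^{-1}y)h(y)^{-1}\,dy\,dl.\]

The map $(V^+\cap V^\circ)/P\to Y$ is proper and birational, and its \'etale locus is $W/JN$. So $W$ is a $JN$-torsor over an open set $Y_\sigma\subset Y$ whose complement has codimension at least two. This torsor is Zariski locally trivial. The pullback of $K_Y$ to $W$ has two trivializations. One comes from $-K_Y=\kappa$, and the other is $dy$ divided by an invariant form on $JN$. They differ by a unit on $W$, which is a constant in $\Q^\times$ by Theorem \ref{isolated}(4).

Give $J(\A)$ its Tamagawa measure, with convergence factors $(1-1/p)^{-\rho}$. By the previous paragraph and the product formula, the quotient of $h^{-1}dy$ by the left Haar measure of $(JN)(\A)$ is the restriction of $\omega$ to $Y_\sigma(\A)$. Also $\omega(Y_\sigma(\A))=\omega(Y(\A))$, because $Y_\sigma(\Z_p)$ has relative measure $1-O(p^{-2})$ in $Y(\Z_p)$.

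The group $J(\A)$ is the product of $\{z_t\}$ and $J'=J(\A)\cap L'$. Give $J'$ the quotient of the Tamagawa measure by $dt$. In $I_\sigma$, the integral along an orbit of $(JN)(\A)$ and the integral over $J(\Q)\backslash L'$ combine to give $\vol(J(\Q)\backslash J')\int_{P(\A)}\Phi(g^{-1}y)\,dg$. Hence
\[I_\sigma=\vol(J(\Q)\backslash J')\;\omega(Y(\A)).\]
The Tamagawa number of $\GL_n$ is $1$, see \cite{Weil}. So this volume would be $1$ if we had used the coordinates $\log|\det|$ on the factors of $J$ in place of $t$. The element $z_t$ is a scalar $e^{s_r}$ in $\GL_{n_r}$, and $t\mapsto(s_r)_{r\ne f}$ is unimodular. So the volume is $\prod n_r$.

By Theorem \ref{full}(2) we obtain
\[\sup_\psi c_\sigma(\psi)=\frac{\omega(Y(\A))}{(\rho-1)!}\cdot\frac{|\det(\beta^1,\dots,\beta^\rho)|}{\prod_i\kappa(\beta^i)}.\]
The second factor is the integral of $e^{-\kappa}$ over the cone spanned by $\sigma$. By Theorems \ref{cover} and \ref{full}(3), these cones partition $\Eff(Y)^\vee$ up to a null set. The sum over $\sigma$ is therefore \eqref{constant}.
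\end{proof}

\section{Trellis manifolds and Richardson varieties}

\subsection{The resolution}

Fix $X=X_{\nu/\mu}$. Let $u_1<\dots<u_s$ be the distinct entries of $\nu$, and let $u'_1<\dots<u'_{s'}$ be those of $\mu$. Put
\[d_i=\#\{r:\nu_r\le u_i\},\quad c_i=u_i+d_i,\qquad d'_j=\#\{r:\mu_r<u'_j\},\quad c'_j=u'_j+d'_j.\]
We also set $d_0=c_0=0$, and $u'_{s'+1}=n-k$, $d'_{s'+1}=k$, $c'_{s'+1}=n$.

\begin{definition}
Let $Y$ be the variety of flags
\[0=A_0\subset A_1\subset\dots\subset A_s=S=F_{s'+1}\subset F_{s'}\subset\dots\subset F_1\]
in which $A_i\subset E_{c_i}$ has dimension $d_i$ and $F_j\supset E^{c'_j}$ has codimension $u'_j$.
\end{definition}

Note that $F_1=E^{c'_1}$. The variety $Y$ is the fibered product over $\Gr(k,n)$ of the smooth variety of the flags $A_\bullet$ and the smooth variety of the flags $F_\bullet$. As in \cite{Bri}, this product is transverse, because the two maps are equivariant for opposite Borel subgroups. On $Y$ we have the maps of vector bundles
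\[\varphi_{ij}:A_i\to F_j/E^{c'_j},\qquad\theta_{ij}:E_{c_i}/A_i\to\cO^n/F_j.\]
The bundles in the first have ranks $d_i$ and $d'_j$, and those in the second have ranks $u_i$ and $u'_j$.

\begin{theorem}\label{resolution}
The variety $Y$ is a trellis manifold. At a general point all $\varphi_{ij}$ and $\theta_{ij}$ have maximal rank. The map $Y\to X$ that sends a flag to $S$ is a resolution of singularities.
\end{theorem}

\begin{proof}
Choose the subspaces $A_1,\dots,A_s$ and $F_1,\dots,F_{s'}$ in increasing order of the numbers $c_i$ and $c'_j$. Let $A$ and $F$ be the latest choices of each kind, starting from $0$ and $\Q^n$. A choice at position $c$ is the choice of a subspace, namely $A_i/A$ or $(F_j\cap E_c)/A$, of $\Lambda=(F\cap E_c)/A$. After this choice, the updated bundle $W=(F\cap E_c)/A$ is the tautological quotient of $\Lambda$ in the first case and the tautological subbundle in the second. Since $F\supset E^c$, the bundle $\Lambda$ at the next position $c^+$ is $W\oplus\cO^{c^+-c}$. After omitting the steps with $W=0$ or $W=\Lambda$, this is the definition of a trellis manifold. In particular $Y$ is irreducible.

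For the second claim it suffices to exhibit one point for each family of maps. For $S=\langle e_{\mu_r+r}\rangle$, let $A_i$ be spanned by the first $d_i$ of these vectors and let $F_j=S+E^{c'_j}$. Then all $\varphi_{ij}$ have maximal rank. For $S=\langle e_{\nu_r+r}\rangle$, let $A_i=S\cap E_{c_i}$, and let $F_j$ be spanned by all basis vectors except the first $u'_j$ of those not in $S$. Then all $\theta_{ij}$ have maximal rank.

The image of $Y$ is $X$, because the conditions that define $X$ follow from those for the pairs $(c_i,d_i)$ and $(c'_j,k-d'_j)$. At a general point $\theta_{i,s'+1}$ is injective and $\varphi_{sj}$ is surjective. This says that $A_i=S\cap E_{c_i}$ and $F_j=S+E^{c'_j}$, so the map is birational.
\end{proof}

\subsection{Lines and the effective cone}

The classes $x_i=-c_1(A_i)$ and $y_j=-c_1(F_j)$ generate $\Pic(Y)$, since the first Chern class of each $W$ is a difference of two of them. We have $x_0=y_1=0$, and $x_s=y_{s'+1}$ is the Pl\"ucker class. For $1\le i\le s$ and $1\le j\le s'$ put
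\[p_{ij}=d'_{j+1}-d_{i-1},\qquad q_{ij}=u_i-u'_j,\]
and call $(i,j)$ \defn{admissible} if both numbers are positive. The admissible pairs correspond to the maximal rectangles of $\nu/\mu$. The rectangle of $(i,j)$ has rows $d_{i-1}+1,\dots,d'_{j+1}$ and columns $u'_j+1,\dots,u_i$.

\begin{theorem}\label{lines}
For each admissible $(i,j)$ there is a class $\ell_{ij}\in\Pic(Y)^\vee$ which is $1$ on $x_m$ for $m\ge i$ and on $y_m$ for $m>j$, and is $0$ on the other generators. These classes span the cone $\Eff(Y)^\vee$, and $\ell_{ij}(-K_Y)=p_{ij}+q_{ij}$.
\end{theorem}

\begin{proof}
Take a general point of $Y$. Since $p_{ij}>0$, the map $\varphi_{i,j+1}$ has rank greater than $d_{i-1}$. So some hyperplane $S_0\subset S$ contains $A_{i-1}+(S\cap E^{c'_{j+1}})$ but not $A_i$. Since $q_{ij}>0$, the kernel of $\theta_{ij}$ is larger than that of $\theta_{i,j+1}$. So there is a vector $w\in E_{c_i}\cap F_j$ that is not in $F_{j+1}$.

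Let $\tilde S$ move in the pencil $S_0\subset\tilde S\subset S+\langle w\rangle$. Replace $A_m$ by $\tilde S\cap E_{c_m}$ for $m\ge i$, replace $F_m$ by $\tilde S+E^{c'_m}$ for $m>j$, and keep the other subspaces fixed. Each replaced subspace moves in a pencil. So we get a curve of class $\ell_{ij}$ through a general point, and $\ell_{ij}\in\Eff(Y)^\vee$.

Next we list some effective classes. The bundle $A_i/A_{i-1}$ maps generically injectively to the trivial bundle $E_{c_i}/E_{c_{i-1}}$, and $F_j/F_{j+1}$ is generically generated by $E^{c'_j}$. So $x_i-x_{i-1}$ and $y_{j+1}-y_j$ are effective. If $d_i\ge d'_j$, complete $\varphi_{ij}$ by general linear forms on $\Q^n$ and take the determinant. This shows that $x_i-y_j$ is effective. If $u_i\le u'_j$, complete $\theta_{ij}$ by general vectors of $\Q^n$. This shows that $y_j-x_i$ is effective.

Now let $\xi\in\Eff(Y)^\vee$. The numbers $\xi(x_i)$ and $\xi(y_j)$ give two subdivisions of the interval $[0,\xi(x_s)]$. Let $m_{ij}$ be the length of
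\[[\xi(x_{i-1}),\xi(x_i)]\cap[\xi(y_j),\xi(y_{j+1})].\]
If $p_{ij}\le0$ then $\xi(x_{i-1})\ge\xi(y_{j+1})$, and if $q_{ij}\le0$ then $\xi(x_i)\le\xi(y_j)$. So $m_{ij}=0$ unless $(i,j)$ is admissible. Evaluating on the generators shows that $\xi=\sum m_{ij}\ell_{ij}$.

Finally we compute $K_Y$. The tangent bundle of the variety of flags $A_\bullet$ has a filtration with quotients $\Hom(A_i/A_{i-1},E_{c_i}/A_i)$. For the flags $F_\bullet$ the quotients are $\Hom(F_{j+1}/E^{c'_{j+1}},F_j/F_{j+1})$. By transversality,
\[-K_Y=\sum_i(u_i+k-d_{i-1})(x_i-x_{i-1})+\sum_j(d'_{j+1}+n-k-u'_j)(y_{j+1}-y_j)-nx_s.\]
The value of $\ell_{ij}$ on this class is $p_{ij}+q_{ij}$.
\end{proof}

\subsection{Manin's conjecture for Richardson varieties}

\begin{theorem}\label{main}
Let $X=X_{\nu/\mu}$ be a Richardson variety of positive dimension in a Grassmannian, with the Pl\"ucker height. The invariants of the Pl\"ucker line bundle are $a=a(\nu/\mu)$ and $b=b(\nu/\mu)$. For every small enough dense open $U\subset X$ there is a $c>0$ such that
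\[\cN(U,B)\sim cB^a(\log B)^{b-1}.\]
If all maximal rectangles of $\nu/\mu$ have the same semiperimeter, then $H^a$ is an anticanonical height on $Y$, and the count by $H^a$ has Peyre's constant.
\end{theorem}

\begin{proof}
The Pl\"ucker class $x_s$ has degree $1$ on every $\ell_{ij}$, so it is big on $Y$. By Theorem \ref{lines}, its invariant $a$ is the maximum of $p_{ij}+q_{ij}$, and $b$ is the dimension of the span of the $\ell_{ij}$ that attain this maximum.

Evaluate these $\ell_{ij}$ on the generators $x_m-x_{m-1}$ and $y_{m+1}-y_m$. We get the incidence matrix of the bipartite graph with edges $(i,j)$. The first row of a maximal rectangle determines $i$ and its last row determines $j$, so this is the graph that defines $b(\nu/\mu)$. The rank of the incidence matrix of a bipartite graph is the number of edges in a spanning forest. Hence $b=b(\nu/\mu)$.

By Theorem \ref{resolution}, a small enough open subset of $X$ is an open subset of the trellis manifold $Y$. So Theorem \ref{asym} gives the asymptotic formula. In the last case $-K_Y$ and $ax_s$ agree on all $\ell_{ij}$, so they are equal and Theorem \ref{peyre} applies.
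\end{proof}

\begin{example}
The Schubert divisor in $\Gr(2,4)$ has $\mu=(0,0)$ and $\nu=(1,2)$. Its two maximal rectangles give $a=3$ and $b=2$, and we recover the classical order $B^3\log B$ for the cone $xy=zw$ in $\mathbb P^4$. For the bands of Example \ref{band} we get $\cN(U,B)\sim cB^{m+1}(\log B)^{2k-2}$, and the constant is the one predicted by Peyre.
\end{example}

\end{document}
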